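\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\xhdr}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\prior}{\mathcal{P}}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\eps}{\varepsilon}

\title{Bayesian Exploration with Private Types in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A recommendation system that cannot see its users' preferences has to recommend a \emph{menu}, with one action for each type of user. Immorlica, Mao, Slivkins and Wu showed that an approximately incentive-compatible policy can match the best explorable menu with logarithmic regret. Their running time and their regret bound are both exponential in the number of types. We make both polynomial, with the same benchmark and the same incentive guarantee. With $n$ states and smallest type probability $q$, the coefficient of $\ln T$ is $O(n/q)$, whatever the actions, the rewards and the prior. This is optimal up to an absolute constant for $3\le n\le 1/(2q)$. The rest of the bound does not grow with $T$. It is quadratic in the number of rounds that incentive-compatible policies need to reach the benchmark menus with positive probability. We show that this dependence is linear given unlimited computation, and that the exponent two is optimal in polynomial time unless $\mathrm{NP}=\mathrm{RP}$.
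\end{abstract}

\section{Introduction}

A recommendation system learns about an alternative only when somebody tries it, and a user has little reason to try an alternative that looks inferior. However, the system knows more than any one user does. An exploratory recommendation can be credible if the user cannot tell it from one that is backed by evidence. \emph{Bayesian Exploration} \cite{KMP,MSSW} models this situation. A principal sends messages to a sequence of self-interested agents and observes what happens to them. She aims at a high total reward, and each agent must be willing to follow her advice.

\xhdr{Our scope.}
We study the version with \emph{private types}, due to Immorlica, Mao, Slivkins and Wu \cite{IMSW}. A reward depends on the action, on an unknown state, and on the agent's type, which the principal never sees. So she recommends a menu, that is, a map from the type set $\Theta$ to the action set $\A$. The main theorem of \cite{IMSW} gives a policy that is Bayesian incentive-compatible up to an additive $\delta$ (\emph{$\delta$-BIC}) and has regret $C\log T$ over $T$ rounds. The policy solves linear programs indexed by all $|\A|^{|\Theta|}$ menus, and explores for $|\A|^{|\Theta|}$ phases. The resulting constant $C$ is at least of order $|\A|^{|\Theta|}/\sigma^2$, where $\sigma$ measures the separation between the feedback distributions of different states. We ask how large the constant needs to be, and whether the enumeration of menus can be avoided.

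\xhdr{Explorability.}
The benchmark is the best menu that some exactly incentive-compatible policy ever recommends with positive probability. This can take many rounds. The \emph{depth} $\tau$ of an instance is the number of rounds after which a benchmark menu can be reached in every state, with any positive probability, however small. Let $n$ be the number of states, and let $p$ and $q$ be the smallest probabilities of a state and of a type. We design a polynomial-time $\delta$-BIC policy with regret
\[
O(n/q)\cdot\ln T+\poly(1/p,1/q,1/\delta)\cdot\tau^2
\]
(Theorem~\ref{thm:main}). The bound involves neither the number of actions nor the separation $\sigma$. The coefficient $n/q$ can also be replaced by $|\Theta|^2/q^2$, which depends on the type distribution alone. If the types are equally likely, the factor $\tau^2$ can be dropped.

Both terms have matching lower bounds. No $\delta$-BIC policy improves on the order $n/q$ when $3\le n\le 1/(2q)$ and $\delta<1/4$ (Theorem~\ref{thm:lb-log}). With unlimited computation, $\tau^2$ can be reduced to $\tau$ (Theorem~\ref{thm:linear}) and no further. In polynomial time it cannot be reduced to any smaller power of $\tau$, unless $\mathrm{NP}=\mathrm{RP}$ (Theorem~\ref{thm:lb-depth}).

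\xhdr{Our techniques.}
Suppose a type can be persuaded to take two different actions. Then there is a belief at which she accepts two actions at once. This yields two menus that differ for this type only, and comparing their feedback reveals her reward. So we can explore type-action pairs instead of menus. The remaining types always take the same action, and contribute the same histogram of outcomes to every menu. Small differences in this histogram cannot move any posterior much in $\tau$ rounds, so it suffices to learn it to accuracy of order $1/\tau$.

These steps are performed to a confidence that does not depend on $T$. We then verify the result against each competing state, using menus whose cost is at most the statistical distance they provide. This gives the coefficient $n/q$.

The linear bound uses a different idea. A very unlikely run of $\tau$ outcomes can move a posterior as much as $\tau^2$ typical ones. We explore on such a run, and then increase the probability of exploration geometrically. Finding the right run is as hard as finding a clique.

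\xhdr{Discussion.}
Like \cite{IMSW}, we assume a known horizon and rewards that are deterministic given the type, action and state. The slack $\delta$ is necessary for a guarantee of our form (Claim~\ref{cl:exact}). We do not optimize the polynomial in $1/p$, $1/q$ and $1/\delta$, and we do not determine the optimal coefficient of $\ln T$ when $n$ is much larger than $1/q$.

\xhdr{Related work.}
Incentivized exploration was introduced in \cite{KMP}; a single round is a form of Bayesian persuasion \cite{KG}. The closest work is \cite{IMSW}, which builds on \cite{MSSW}. The latter paper obtains logarithmic regret with stochastic utilities, for a slightly modified benchmark. Its running time is polynomial in the number of joint actions, whose analogue here is the number of menus. Kalvit, Slivkins and Gur \cite{KSG} analyze posterior sampling with private types and linear rewards, given sufficiently diverse warm-up data that is not subject to incentives. We have no such data. Private preferences also appear with payments in \cite{CFK} and with an estimation objective in \cite{LiS}. Agents with private outside information are studied in \cite{CCS}.

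We borrow several ideas. Hiding exploration among exploitation is from \cite{MSS}, and placing a guaranteed sample at a random position is from \cite{MSSW,IMSW}. Geometric growth of the exploration probability is central to \cite{SS}. The pattern of estimating, verifying and falling back is classical for structured bandits \cite{ATA,GL}. Rare runs of outcomes are used to build up likelihood ratios in finite-memory hypothesis testing \cite{HC}.

\section{Model and Preliminaries}

There are finite sets $\Omega$, $\Theta$, $\A$ of states, types and actions, and a reward function $u:\Theta\times\A\times\Omega\to[0,1]$. A state $\omega_0$ is drawn once from a prior $\prior$. In round $i=1,\dots,T$ the principal recommends a menu $m_i:\Theta\to\A$. An agent arrives with an independent type $\theta_i$ from a fixed distribution and takes action $m_i(\theta_i)$. As in \cite[Section~5]{IMSW}, the principal observes the \emph{outcome}, which consists of the action and its reward $r_i=u(\theta_i,m_i(\theta_i),\omega_0)$. The instance and the policy are common knowledge.

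Write $n=|\Omega|$, $p=\min_\omega\Pr[\omega]>0$ and $q=\min_\theta\Pr[\theta]>0$. Thus $n\le1/p$ and $|\Theta|\le1/q$. Let $D_m(\cdot\mid\omega)$ be the outcome distribution of menu $m$ in state $\omega$, and let $U(m,\omega)$ be its expected reward. Every nonzero outcome probability is at least $q$. The \emph{likelihood} of a history $h=(m_1,o_1,\dots,m_i,o_i)$ is $L_h(\omega)=\prod_j D_{m_j}(o_j\mid\omega)$. Under any policy, the probability in state $\omega$ of seeing $h$ and then recommending a given menu equals $L_h(\omega)$ times a factor that does not depend on $\omega$.

\xhdr{Bayesian incentive-compatibility.}
For a belief $y$, that is, a distribution on $\Omega$, let $u(\theta,a,y)$ be the expected reward under $y$. Action $a$ is \emph{$\alpha$-best} for $\theta$ at $y$ if $u(\theta,a,y)\ge\max_{a'}u(\theta,a',y)-\alpha$. A menu is $\alpha$-best if all its entries are, and \emph{best} means $0$-best.

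\begin{definition}
A policy is \emph{$\delta$-BIC} if in every round $i$, every menu $m$ that has positive probability is $\delta$-best at the posterior $\Pr[\,\cdot\mid m_i=m]$. It is \emph{BIC} if it is $0$-BIC.
\end{definition}

We use two facts throughout. First, the beliefs at which a menu is $\alpha$-best form a convex set. So incentives can be checked separately on disjoint events. Second, a menu that is $\alpha$-best at $y$ is $(\alpha+\lambda)$-best at $(1-\lambda)y+\lambda y'$, for any belief $y'$.

\xhdr{Explorability and benchmarks.}
Let $\mathcal M^t_\omega$ be the set of menus that some BIC policy recommends with positive probability in state $\omega$ during the first $t$ rounds. Define
\[
\OPT_t=\sum_\omega\Pr[\omega]\max_{m\in\mathcal M_\omega^t}U(m,\omega),\qquad
\OPT=\max_t\OPT_t,\qquad
\tau=\min\{t:\OPT_t=\OPT\}.
\]
The maximum exists because there are finitely many menus. The value $\OPT$ is the private-types benchmark of \cite{IMSW}, and \emph{regret} is $T\cdot\OPT-\sum_i\E[r_i]$.

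\xhdr{Conventions.}
We take $\delta\in(0,1]$. Unless stated otherwise, $O(\cdot)$ hides absolute constants. The symbol $\poly$ denotes a polynomial in $1/p,1/q,1/\delta$ with absolute degree and coefficients. For running times, the instance is an explicit table of rational numbers.

\section{Lower Bounds}

We begin with examples that show which guarantees are possible. The standard inequalities that we use are stated in Appendix~\ref{app}.

\xhdr{The logarithmic term.}
The feedback of a rare type can be masked by that of common types.

\begin{theorem}\label{thm:lb-log}
Let $q\le1/4$ and $3\le n\le2+1/(2q)$. There is an instance with $n$ states, $n$ types, two actions, smallest type probability $q$ and depth $\tau\le2$, on which every $\delta$-BIC policy with $\delta<1/4$ has regret at least $(1-o(1))\frac{n-2}{64q}\ln T$ as $T\to\infty$.
\end{theorem}

\begin{proof}
Let $k=n-2$. The states are $0,1,\dots,k,*$. State $0$ has probability $1/2$ and the others are equally likely. There are $k$ light types of probability $q$, and two heavy types of probability $(1-kq)/2\ge1/4$. The heavy types get $0$ from action $0$, and get $1/4$ and $3/4$, respectively, from action $1$. Light type $j$ gets $1/2$ from action $0$, except that she gets $0$ in state $*$. From action $1$ she gets $3/4$ in state $j$ and $1/4$ in all other states.

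A $\delta$-BIC policy always assigns action $1$ to the heavy types. At the prior, action $0$ is best for the light types, and its outcome can reveal state $*$. Some mixture of the prior and the point mass on $*$ has full support and makes all light types indifferent. This mixture is the posterior given a suitable randomized event in round $2$. So any assignment to the light types can be recommended in round $2$ in every state. Hence $\tau\le2$ and $\OPT$ is the full-information optimum.

In the rest of the proof, $O(\cdot)$ may depend on the instance. We may assume that regret is $O(\ln T)$. Let $N_j$ count the rounds whose menu assigns action $1$ to type $j$. A wrong assignment to this type costs $q/4$, so
\[
\Pr[N_j\ge T/2\mid\omega_0=0]+\Pr[N_j<T/2\mid\omega_0=j]=O(\ln T/T).
\]
By \eqref{eq:BH}, the divergence between the histories in states $0$ and $j$ is at least $(1-o(1))\ln T$. Only the rounds counted by $N_j$ contribute to it. In such a round the two distributions differ by $q$ on two outcomes, each of probability at least $1/4$, so the divergence is at most $8q^2$. Thus $\E[N_j\mid\omega_0=0]\ge(1-o(1))\ln T/(8q^2)$. Regret is at least $\frac12\cdot\frac q4\sum_j\E[N_j\mid\omega_0=0]$, which gives the claim.
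\end{proof}

\xhdr{The depth.}
In the next example, posteriors are close to product distributions on pairs of vertices.

\begin{example}\label{ex:graph}
Take a graph on $d$ vertices, at least half of them isolated, an integer $3\le k\le d$, and $\sigma\in(0,1/2]$. Put $g=\frac1{k(k-1)}$, $b=1-\frac1k-\frac g2$ and $\delta=g/8$. The state is a uniformly random ordered pair $(v_1,v_2)$ of vertices, possibly equal. There are two actions.

One type, the \emph{decider}, has probability $1/2$. She gets $b$ from action $0$. From action $1$ she gets $1$ if the state is an edge, and $0$ otherwise.

Fix $2d$ distinct numbers $r_v^\pm\in[1/4,1/2]$. For each vertex $v$ and each $j\in\{1,2\}$ there are two more types, with probabilities $\frac{1+\sigma}{8d}$ and $\frac{1-\sigma}{8d}$. From action $0$ they get $r_v^+$ and $r_v^-$, respectively, if $v_j=v$. Otherwise their rewards are swapped. They get $0$ from action $1$.

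A $\delta$-BIC policy can use only two menus: the \emph{safe} menu assigns action $0$ to everybody, and the \emph{risky} menu assigns action $1$ to the decider only.
\end{example}

\begin{claim}\label{cl:graph}
If the graph has no $k$-clique and $T\le g/(8\sigma^2)$, no $\delta$-BIC policy ever recommends the risky menu. If it has a $k$-clique, then $\tau=O(d\ln d/\sigma)$ and $\OPT$ exceeds the expected reward of the safe menu by at least $1/d^2$.
\end{claim}

\begin{proof}
Let $z_v\in\{0,1,2\}$ count the occurrences of $v$ in the state. Under the safe menu, reward $r_v^\pm$ has probability $(1\pm\sigma(z_v-1))/(4d)$. Consider a history of safe rounds in which $r_v^\pm$ occurs $N_v^\pm$ times, and put $x_v=(1-\sigma)^{-N_v^+}(1+\sigma)^{-N_v^-}$. Up to a common factor, the likelihood of $(v,v')$ is $x_vx_{v'}$ for $v\ne v'$, and that of $(v,v)$ is $x_v^2(1-\sigma^2)^{N_v^++N_v^-}$.

Suppose there is no $k$-clique. By \eqref{eq:MS}, the posterior probability of an edge is at most
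\[
\Big(1-\frac1{k-1}\Big)(1-\sigma^2)^{-T}\le1-\frac1{k-1}+\frac g4=b-\frac g4<b-\delta .
\]
This holds for every safe history, so there is no first round in which the risky menu can appear.

Suppose there is a $k$-clique. The prior probability of an edge is at most $1/4<b$, so it is BIC to recommend the safe menu for $kN$ rounds, where $N=\lceil\ln(4d^2)/\sigma\rceil$. In every state it is possible to see $r_v^+$ exactly $N$ times for each $v$ in the clique. Then $x_v$ equals some $X\ge4d^2$ on the clique and $1$ elsewhere. The posterior probability of an edge is at least
\[
\frac{k(k-1)X^2}{(kX+d)^2}\ge1-\frac1k-\frac{2d}{kX}>b .
\]
So the posterior-best menu is risky with positive probability in every state, and $\tau\le kN+1$. The gain over the safe menu is at least $\frac12\cdot\frac{k(k-1)}{d^2}(1-b)\ge1/d^2$.
\end{proof}

\begin{theorem}\label{thm:lb-depth}
\textup{(a)} There are instances of arbitrarily large depth, with $p=1/36$ and $q\ge1/96$, on which every $\frac1{48}$-BIC policy with $T\ge\tau$ has regret at least a positive absolute constant times $\tau$.

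\textup{(b)} Fix $\alpha\in(0,1)$ and $c>0$. Suppose an algorithm, given any instance, $\delta$ and $T\ge3$, runs a $\delta$-BIC policy with regret at most $\big(\frac{\ln T}{pq\delta}\big)^c\,\tau^{2-\alpha}$, in time polynomial in the instance size, $1/\delta$ and $T$. Then $\mathrm{NP}=\mathrm{RP}$.
\end{theorem}

\begin{proof}
(a) Use a triangle, three isolated vertices and $k=3$. A safe round changes likelihood ratios by a factor of at most $\frac{1+\sigma}{1-\sigma}\le e^{4\sigma}$. So during the first $1/(4\sigma)$ rounds the posterior probability of an edge is at most $e/6<b-\delta$, and only the safe menu is used. By Claim~\ref{cl:graph}, each such round costs at least $1/36$, and $\tau$ has order $1/\sigma$.

(b) Given an instance of \textsc{Clique}, add isolated vertices and build Example~\ref{ex:graph} with $\sigma=d^{-s}$ and $T=\lfloor g/(8\sigma^2)\rfloor$, for a fixed integer $s>(5c+6)/\alpha$. If there is no $k$-clique, the policy never recommends the risky menu. Suppose there is one. We have $1/(pq\delta)=O(d^5)$ and $g\ge d^{-2}$, so for large $d$ the regret is at most $T/(2d^2)$. The policy then earns at least $T/(2d^2)$ more than the safe menu does. Hence it recommends the risky menu at some point with probability at least $1/(2d^2)$. Simulating it $O(d^2)$ times decides \textsc{Clique} in polynomial time with one-sided error.
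\end{proof}

\xhdr{The slack.}
Exact incentives allow no sublinear bound in terms of $p$, $q$ and $\tau$ alone.

\begin{claim}\label{cl:exact}
For every $T$ there is an instance with $p=1/3$, $q=1$ and $\tau=2$ on which every BIC policy has regret at least $T/24$.
\end{claim}

\begin{proof}
Take one type and three equally likely states, in which the rewards of actions $0,1$ are $(\frac14,\frac14+\zeta)$, $(\frac12,\frac34)$ and $(\frac12,0)$, where $\zeta=2^{-T-3}$. Round $1$ uses action $0$ and identifies the first state. In round $2$, action $1$ can be recommended in that state, and with a small probability in the others. So $\tau=2$.

Let $z_i$ be the probability that action $1$ has been tried by round $i$ in the second state. It is the same in the third state. BIC requires $\zeta+z_i/4-(z_i-z_{i-1})/2\ge0$, so $z_i\le4\zeta\,2^i\le1/2$. Each round therefore costs at least $\frac13\cdot\frac14\cdot\frac12$.
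\end{proof}

\section{Polynomial Time}\label{sec:main}

Our main result is the following. Let $K=\min\{n/q,\ |\Theta|^2/q^2\}$.

\begin{theorem}\label{thm:main}
For every instance of Bayesian Exploration with private types and every $\delta\in(0,1]$, there is a $\delta$-BIC policy with expected total reward at least
\[
T\cdot\OPT-O(K\ln T)-\poly\cdot\tau^2 .
\]
The policy does not need to know $\tau$. Its running time per round is polynomial in the binary length of the instance, $\delta$ and $T$. If all type probabilities are multiples of $1/Q$ for an integer $Q$, then $\tau$ can be replaced by $\min\{\tau,Q\}$.
\end{theorem}

We first show how to learn one type's reward, and then select fewer than $n$ rewards to learn. Throughout, $\eps=\delta/4$.

\subsection{A single round of Bayesian Exploration}

We describe the principal's knowledge by a partition $\Pi$ of $\Omega$. For a cell $c$, let $\prior_c$ be the prior conditioned on $c$, and fix a menu $m_c$ that is best at $\prior_c$. Write $m_0$ for $m_\Omega$. A \emph{$\Pi$-belief} is a mixture of the beliefs $\prior_c$, $c\in\Pi$. The \emph{projection} of a belief $y$ is $y^\Pi=\sum_{c\in\Pi}y(c)\prior_c$.

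\begin{definition}
A pair $(\theta,a)$ is \emph{viable} for $\Pi$ if $a$ is $\eps$-best for $\theta$ at some $\Pi$-belief. A menu is viable if all its pairs are. A type is \emph{flexible} if it has at least two viable actions.
\end{definition}

The menu $m_0$ is always viable, and refining $\Pi$ preserves viability.

\xhdr{Tests.}
A \emph{test} for $(\theta,a)$ is a triple $(m,m',y)$ such that the menus $m,m'$ are both $\eps$-best at belief $y$, they differ exactly at $\theta$, and $m(\theta)=a$. For such menus,
\begin{equation}\label{eq:diff}
D_m(a,r\mid\omega)-D_{m'}(a,r\mid\omega)=\Pr[\theta]\cdot\mathbf 1\{u(\theta,a,\omega)=r\}.
\end{equation}
To \emph{measure} the test, take $k(\nu)=\lceil8q^{-2}\ln(2n/\nu)\rceil$ samples of each menu. Among the at most $n$ possible values $r$, output the one that maximizes the empirical version of \eqref{eq:diff}. By \eqref{eq:H}, the output equals $u(\theta,a,\omega_0)$ except with probability $\nu$.

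\begin{lemma}\label{lem:test}
If $\theta$ is flexible and $(\theta,a)$ is viable for $\Pi$, then $(\theta,a)$ has a test whose belief is a $\Pi$-belief. Viability can be decided, and such a test found, in polynomial time.
\end{lemma}

\begin{proof}
Join a $\Pi$-belief at which $a$ is $\eps$-best to one at which another action is. On this segment, consider the points where $a$ is $\eps$-best and the points where some other action is. These two sets are closed, are nonempty, and cover the segment. So they meet at some $y$. Complete the two actions to menus by giving every other type a fixed best action at $y$. For given $\theta$, $a$ and $a'$, the $\Pi$-beliefs at which $a$, or both $a$ and $a'$, are $\eps$-best are described by a linear program of polynomial size.
\end{proof}

\xhdr{Blocks.}
Let $\ell=\lceil2/(p\eps)\rceil\ge8$. A \emph{block} is given by a partition $\Pi$, a menu $m$ and rates $x:\Pi\to[0,5/8]$. It lasts $\ell$ rounds and uses an estimate $\hat c$ of the true cell. Draw $\rho$ uniformly from $[0,1)$. In the $j$-th round, recommend $m$ if the fractional part of $\rho+j/\ell$ is below $x(\hat c)$, and recommend $m_{\hat c}$ otherwise. In each round the first case has probability $x(\hat c)$. If $x(\hat c)\ge1/\ell$ it surely occurs in some round, and we record the first such outcome as a fresh sample of $m$.

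Let $\bar x=\sum_cx(c)\Pr[c]$. The block is \emph{persuasive} if $\bar x\ge p/\ell$ and $m$ is $2\eps$-best at $\sum_cx(c)\Pr[c]\prior_c/\bar x$. If the estimate is always correct, each round of a persuasive block is $\frac\delta2$-BIC, and each of the menus $m$ and $m_c$, $c\in\Pi$, has probability at least $p/\ell$.

If $m$ is $\eps$-best at a $\Pi$-belief $y$, its \emph{standard block} has rates
\begin{equation}\label{eq:rates}
x(c)=\frac{p\,y(c)}{2\Pr[c]}+\frac1\ell .
\end{equation}
This block is persuasive, because it mixes $y$ with weight at most $\eps$ on the prior. It yields a sample even if the estimate is wrong. The next lemma shows that rare errors do not hurt incentives.

\begin{lemma}\label{lem:robust}
Let $M,M'$ be random menus, jointly distributed with the state. Suppose that recommending $M'$ is $\frac\delta2$-BIC, that $\Pr[M'=m]\ge\mu$ for each possible value $m$ of $M$, and that $\Pr[M\ne M']\le\delta\mu/4$. Then recommending $M$ is $\delta$-BIC.
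\end{lemma}

\begin{proof}
Fix $m,\theta,a$ and let $Z=u(\theta,m(\theta),\omega_0)-u(\theta,a,\omega_0)+\delta$. Since $|Z|\le2$,
\[
\E[Z\mathbf 1\{M=m\}]\ge\E[Z\mathbf 1\{M'=m\}]-2\Pr[M\ne M']\ge\delta\mu/2-\delta\mu/2=0.\qedhere
\]
\end{proof}

\subsection{Exploration Plans}

\begin{definition}\label{def:plan}
A \emph{plan} consists of a partition $\B$ and a list of at most $3n$ tests. Let $\C$ be the partition of the states by the rewards of the tested pairs, and let $\Pi$ be the common refinement of $\B$ and $\C$. With viability defined by $\Pi$, we require that
\begin{itemize}
\item[(i)] all menus in the tests are viable;
\item[(ii)] if $\theta$ is flexible and $(\theta,a)$ is viable, then $u(\theta,a,\cdot)$ is constant on each cell of $\C$.
\end{itemize}
The \emph{value} of the plan is $V=\E[U(m_{c_0},\omega_0)]$, where $c_0$ is the cell of $\C$ that contains $\omega_0$.
\end{definition}

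The subroutine \texttt{Close} turns a partition $\B$ into a plan. It starts with no tests. While some pair violates (ii), it appends a test for this pair from Lemma~\ref{lem:test}, and updates $\C$ and $\Pi$. Each step strictly refines $\C$, so there are fewer than $n$ steps.

\begin{lemma}\label{lem:plan}
Fix a plan and viable menus $m,m'$.
\begin{itemize}
\item[(a)] $D_m(\cdot\mid\omega)-D_{m'}(\cdot\mid\omega)$ is constant on each cell of $\C$.
\item[(b)] If $m$ is $\alpha$-best at an arbitrary belief $y$, then it is $\alpha$-best at $y^\C$.
\item[(c)] For $c\in\C$, the \emph{gap} $\Delta(m,c)=U(m_c,\omega)-U(m,\omega)$ is the same for all $\omega\in c$, and lies in $[0,1]$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The menus differ only on flexible types, so (ii) applies.

(b) Since $y^\C$ is a $\Pi$-belief, all best actions at $y^\C$ are viable. If $\theta$ is not flexible, $m(\theta)$ is therefore best. If $\theta$ is flexible, each of its viable actions has the same expected reward at $y$ and at $y^\C$, by (ii).

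(c) The difference is constant by (a), and its average under $\prior_c$ is nonnegative.
\end{proof}

Given a target depth $t$, put $\gamma=\eps q/(2nt)$. Join two states if their distributions $D_{m_0}(\cdot\mid\omega)$ are within $\gamma$ in the maximum norm. Let $\B$ consist of the connected components. The \emph{$t$-plan} is the output of \texttt{Close} on $\B$, and $V_t$ is its value.

\begin{lemma}\label{lem:contain}
Every menu that a BIC policy recommends with positive probability in the first $t$ rounds is viable for the $t$-plan. Hence $V_t\ge\OPT_t$. If all type probabilities are multiples of $1/Q$ and $t\ge Q$, then $V_t\ge\OPT$.
\end{lemma}

\begin{proof}
Let $\omega,\omega'$ lie in one cell of $\Pi$, and let $m$ be viable. By Lemma~\ref{lem:plan}(a) with $m'=m_0$, the distributions $D_m(\cdot\mid\omega)$ and $D_m(\cdot\mid\omega')$ are within $n\gamma<q$ in the maximum norm. So they have the same support, and their ratio is at most $1+n\gamma/q$.

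Now use induction on the round $i\le t$. If all earlier menus are viable, every history $h$ satisfies $L_h(\omega)\le e^{\eps/2}L_h(\omega')\le(1+\eps)L_h(\omega')$. So for any menu $m$, the probability $\Pr[m_i=m\mid\omega]$ varies by a factor of at most $1+\eps$ on each cell of $\Pi$. The posterior $y$ given $m_i=m$ therefore satisfies $\|y-y^\Pi\|_1\le\eps$. As $m$ is best at $y$, it is $\eps$-best at $y^\Pi$, and hence viable. Lemma~\ref{lem:plan}(c) now gives $V_t\ge\OPT_t$.

In the last case $\gamma<1/Q$, so joined states have identical distributions. All the ratios above equal $1$, and the induction works for every round.
\end{proof}

\xhdr{Verification.}
Fix a plan. Call $c'\in\C$ a \emph{rival} of $c\in\C$ if $\Delta(m_c,c')>0$. Before committing to $m_c$, the principal needs to rule out its rivals. The \emph{cost} of a block for a viable menu $m$ over $\C$ is $\ell\sum_{e\in\C}x(e)\Pr[e]\Delta(m,e)$. This is the expected sum of its gaps when the estimate is correct.

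\begin{lemma}\label{lem:cheap}
Let $c'$ be a rival of $c$, and put $G=\Delta(m_{c'},c)$. There is a viable menu $m$ that differs from $m_c$ at exactly one type $\theta$, and an action $b\in\{m(\theta),m_c(\theta)\}$, such that $u(\theta,b,\cdot)$ takes different values on $c$ and $c'$. Each of $m$, $m_c$ and $m_{c'}$ has a persuasive block over $\C$ with $x(c)=1/\ell$ and cost at most $\Pr[c]\,G$.
\end{lemma}

\begin{proof}
Let $y_\lambda=\lambda\prior_c+(1-\lambda)\prior_{c'}$. The menu $m_c$ is best at $y_\lambda$ exactly on an interval $[\lambda_0,1]$, with $\lambda_0>0$. So some type $\theta$ has an action that ties with $m_c(\theta)$ at $\lambda_0$ and is strictly better just below $\lambda_0$. Switch $\theta$ to this action to obtain $m$. Then $m$ is best at $y_{\lambda_0}$, so it is viable and $\theta$ is flexible. The rewards of the two actions are constant on cells, and their difference is not the same on $c$ and $c'$. This gives $b$.

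Let $\tilde m$ be one of $m,m_c,m_{c'}$. It is best at $y_\lambda$ for $\lambda=\lambda_0,1,0$, respectively. Put $\lambda'=\max\{\lambda,\eps\}$ and
\[
x(c)=\frac1\ell,\qquad x(c')=\frac1\ell\cdot\frac{\Pr[c]}{\Pr[c']}\cdot\frac{1-\lambda'}{\lambda'}\le\frac12,
\]
with $x=0$ elsewhere. These rates induce the belief $y_{\lambda'}$, which mixes $y_\lambda$ with weight at most $\eps$ on $\prior_c$. So the block is persuasive. Its cost is
\[
\Pr[c]\Big(\Delta(\tilde m,c)+\frac{1-\lambda'}{\lambda'}\Delta(\tilde m,c')\Big).
\]
For $m_{c'}$ this equals $\Pr[c]\,G$. In the other two cases $\lambda'\ge\lambda>0$. Comparing $\tilde m$ with $m_{c'}$ at $y_\lambda$ gives $\lambda\Delta(\tilde m,c)+(1-\lambda)\Delta(\tilde m,c')\le\lambda G$, and the bound follows.
\end{proof}

A \emph{check} of $c$ against $c'$ uses two of these menus and a $[0,1]$-valued function $f$ of the outcome. Let $\varphi$ be the difference between the means of $f$ under the two menus. By Lemma~\ref{lem:plan}(a) it depends only on the cell. The check has \emph{margin} $w$ if $|\varphi(c)-\varphi(c')|\ge w$. We have two checks.
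\begin{itemize}
\item The \emph{reward check} uses $m_c$ and $m_{c'}$, and $f$ is the reward. Here $\varphi(c)=G$ and $\varphi(c')<0$, so the margin is $G$.
\item The \emph{switch check} uses $m_c$ and $m$, and $f$ is the indicator of the outcome $(b,u(\theta,b,\prior_c))$. By \eqref{eq:diff} it has margin $q$ against every cell on which $u(\theta,b,\cdot)$ differs from its value on $c$.
\end{itemize}

\subsection{Main Recommendation Policy}

Set
\[
\beta=\frac{q^2}{n^2\ell},\qquad\mu=\frac{\beta p}{\ell},\qquad\xi=\frac{\delta\mu}{12},\qquad\Lambda=\ln\frac{6n^2T}{\xi}.
\]
The policy for the $t$-plan has four phases, whose lengths are fixed in advance. It stops after round $T$.

\begin{enumerate}
\item \textbf{Discovery.} Recommend $m_0$ for $\lceil8\gamma^{-2}\ln(4|\Theta|/\xi)\rceil$ rounds. Estimate the cell of $\B$ from a state whose outcome distribution is nearest to the empirical one in the maximum norm. Then measure the tests in order, with $\nu=\xi/(3n)$. For each test, use standard blocks over the partition $\Pi$ for which it was created, estimating the cell from the earlier results. If these are inconsistent, use any cell. At the end we have an estimate $\hat c$ of $c_0\in\C$.

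\item \textbf{Verification.} For every cell $c$ and every rival $c'$, take the check with margin $w=\max\{G,q\}$. Run the block of Lemma~\ref{lem:cheap} $\lceil8\Lambda/w^2\rceil$ times for each of its two menus. If $\hat c=c$, compute the empirical value $\hat\varphi$, and raise an \emph{alarm} if $|\hat\varphi-\varphi(c)|\ge w/2$.

\item \textbf{Repair.} Toss a coin with heads probability $\beta$. On heads or after an alarm, measure all tests $(m,m',y)$ again with $\nu=\xi/(3nT)$. Use standard blocks over $\C$, with the beliefs $y^\C$ and the old estimate $\hat c$; Lemma~\ref{lem:plan}(b) allows this. Then replace $\hat c$ by the measured cell. On tails with no alarm, recommend $m_{\hat c}$ for the same number of rounds.

\item \textbf{Exploitation.} Recommend $m_{\hat c}$.
\end{enumerate}

\begin{claim}\label{cl:discovery}
Discovery is $\delta$-BIC, lasts $N(t)\le\poly\cdot t^2$ rounds, and ends with $\Pr[\hat c\ne c_0]\le\xi$.
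\end{claim}

\begin{proof}
By \eqref{eq:H}, the empirical distribution is within $\gamma/2$ of the true one except with probability $\xi/2$. In that case the nearest state is joined to $\omega_0$. The measurements are all correct except with probability $\xi/3$. For incentives, apply Lemma~\ref{lem:robust} to the same blocks run with the true cells.
\end{proof}

\begin{lemma}\label{lem:finish}
Fix any plan and any estimate with $\Pr[\hat c\ne c_0]\le\xi$. Phases 2--4 are $\delta$-BIC, and the sum of $V-\E[r_i]$ over their rounds is at most $O((n/q)\ln T)+\poly$. With a modified Phase 2, the same holds with $|\Theta|^2/q^2$ in place of $n/q$.
\end{lemma}

\begin{proof}
By \eqref{eq:H}, each empirical value is less than $w/2$ away from $\varphi(c_0)$ except with probability $\xi/(nT)$. So a correct estimate causes an alarm with probability at most $\xi$. If $c_0$ is a rival of $\hat c$, the alarm is missed with probability at most $\xi/T$. A repair yields the wrong cell with probability at most $\xi/T$, whatever the old estimate.

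Compare with an ideal run that uses the same state, types and random bits, always has the correct estimate, and never raises an alarm. The two runs differ with probability at most $3\xi=\delta\mu/4$. The ideal run is $\frac\delta2$-BIC. In every round it gives probability at least $\mu$ to each menu that the actual run might use; in Phase 3 this is ensured by the coin. So Lemma~\ref{lem:robust} applies.

All recommended menus are viable, so $V-\E[r_i]=\E[\Delta(m_i,c_0)]$. Phases 2 and 3 last $O(n^2\ell\Lambda/q^2)=O(\Lambda/\beta)$ rounds. The events that the runs differ or that the coin shows heads therefore contribute $O(\Lambda)$ in these phases. Verification in the ideal run costs at most
\[
\sum_c\ \sum_{\text{rivals }c'}2\Big\lceil\frac{8\Lambda}{w^2}\Big\rceil\Pr[c]\,G=O\Big(\frac{n\Lambda}{q}\Big),
\]
because $G/w^2\le1/q$. Phase 4 has a positive gap with probability at most $2\xi/T$, so it contributes at most $1$. Since $\Lambda\le\ln T+\poly$, the first bound follows.

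For the second bound use only switch checks, and for each $c$ keep just one check per pair $(\theta,b)$. It serves all rivals that produced this pair. For at most $|\Theta|^2$ pairs, $b$ is an action used by $m_c$. Each of these checks costs $O(\Pr[c]\Lambda/q^2)$. For any other pair, only type $\theta$ takes action $b$ under $m$. So the outcome $(b,u(\theta,b,\prior_c))$ has probability at least $q$ on $c$ and is impossible on the rivals in question. For such a pair, run only $\lceil q^{-1}\ln(n/\xi)\rceil$ blocks of $m$, and raise an alarm if $\hat c=c$ and this outcome does not occur. These blocks cost $\poly$ in total, and the bounds on false and missed alarms still hold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute the $t$-plans for $t=1,2,4,\dots,2^{\lceil\log_2T\rceil}$. Run the one that maximizes $T\,V_t-N(t)$, with the version of Phase 2 that gives the coefficient $K$. By Claim~\ref{cl:discovery} and Lemma~\ref{lem:finish}, the policy is $\delta$-BIC and earns at least
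\[
\max_t\big(T\,V_t-N(t)\big)-O(K\ln T)-\poly .
\]
If $\tau>T$, the claimed bound is trivial. Otherwise the list contains some $t\in[\tau,2\tau)$, and $V_t\ge\OPT$ by Lemma~\ref{lem:contain}. The same argument applies with $Q$ in place of $\tau$.

Planning solves polynomially many linear programs. The data of each one come directly from the instance, $\delta$ and a partition, so all numbers have polynomial length. A round requires only random choices with rational probabilities and operations on counters.
\end{proof}

\section{Unlimited Computation}

We now show that the square in Theorem~\ref{thm:main} is due to computation alone.

\begin{theorem}\label{thm:linear}
For every instance of Bayesian Exploration with private types and every $\delta\in(0,1]$, there is a $\delta$-BIC policy with expected total reward at least $T\cdot\OPT-O(K\ln T)-\poly\cdot\tau$.
\end{theorem}

Only the discovery phase changes. In this section $\B=\{\Omega\}$, so $\Pi=\C$, and tests are measured with $k=k(\xi/(3n))$ samples per menu. Call a plan \emph{incomplete} if some BIC policy recommends a non-viable menu with positive probability in the first $\tau$ rounds. The following lemma starts the exploration of a new pair on an event of exponentially small probability.

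\begin{lemma}\label{lem:seed}
Fix an incomplete plan and an estimate with $\Pr[\hat c\ne c_0]\le\xi$. There is a $\delta$-BIC procedure of at most $\tau\ell$ rounds, and an event $S$ that it observes, with $\Pr[S]\ge pq^\tau$ and the following property. At the posterior $y$ given $S$, two menus $m,m'$ are best, they differ at exactly one type $\theta$, and $m'$ is viable while $m$ is not.
\end{lemma}

\begin{proof}
Take a BIC policy as in the definition, and the first round in which it may recommend a non-viable menu $m^*$. Let $y^*$ be the posterior given this recommendation. Then $y^*(\omega)$ is proportional to $\Pr[\omega]\sum_hw_hL_h(\omega)$, where $w$ is a distribution over histories that have positive probability under the policy.

Every menu in such a history is viable and is best at some belief. By Lemma~\ref{lem:plan}(b) it has a standard block over $\C$. Draw $h$ from $w$, and use these blocks to take one sample for each round of $h$. This is $\delta$-BIC by Lemma~\ref{lem:robust}. Let $S^*$ be the event that the samples reproduce the outcomes in $h$. Then $\Pr[S^*\mid\omega]=\sum_hw_hL_h(\omega)$. So the posterior given $S^*$ is $y^*$. Each $L_h$ is at least $q^\tau$ in some state, so $\Pr[S^*]\ge pq^\tau$.

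Let $\lambda$ be the smallest value at which some non-viable pair $(\theta,a)$ is best at $y=(1-\lambda)\prior+\lambda y^*$. We have $0<\lambda\le1$. For smaller values all best actions are viable, so by continuity some viable menu $m'$ is best at $y$. Switch $\theta$ to $a$ to obtain $m$. Finally, with probability $\lambda$ let $S=S^*$, and otherwise let $S$ be an independent event of the same probability. The posterior given $S$ is $y$.
\end{proof}

Append the tests $(m,m',y)$ and $(m',m,y)$ to the list, and resume \texttt{Close} until condition (ii) of Definition~\ref{def:plan} holds. Let $\C'$ be the resulting partition.

\begin{claim}\label{cl:progress}
The menu $m$ is viable for $\C'$. In particular, $\C'$ strictly refines $\C$.
\end{claim}

\begin{proof}
The proof of Lemma~\ref{lem:plan}(b) uses only condition (ii), so $m'$ is best at $y^{\C'}$. The actions $m(\theta)$ and $m'(\theta)$ tie at $y$, and their rewards for $\theta$ are constant on the cells of $\C'$. So they also tie at $y^{\C'}$.
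\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Start from the output of \texttt{Close}, and measure its tests as in Phase 1. While the plan is incomplete, extend it as above. By Claim~\ref{cl:progress} there are fewer than $n$ extensions, there are at most $3n$ tests in all, and each extension is again a plan. We implement an extension as follows.

Run the procedure of Lemma~\ref{lem:seed}. Put $z=\eps\Pr[S]$, and draw an independent number $\rho$ uniformly from $[0,1]$. On the event $S\cup\{\rho\le z\}$, recommend $m$ for $k$ rounds and then $m'$ for $k$ rounds. The posterior given this event mixes $y$ with weight at most $\eps$ on the prior, so both menus are $\eps$-best. On the complement, recommend a best menu for the posterior given the complement. Next, if $\rho\le z$, use these samples to measure the two appended tests, and measure the other new tests as in Phase 1. If $\rho>z$, recommend $m_0$ meanwhile. The principal now has an estimate $\hat c$ of the cell of $\C'$ whenever $\rho\le z$.

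We raise the threshold from $z$ to $z'=\min\{1,(1+1/\ell)z\}$. By Lemma~\ref{lem:plan}(b), each menu $\tilde m$ of each test is $\eps$-best at some $\C'$-belief $\tilde y$. Spend $k$ rounds on each such menu, as follows.
\begin{itemize}
\item If $\rho\le z$, recommend $\tilde m$ with probability $p\,\tilde y(\hat c)/(2\Pr[\hat c])$, and $m_{\hat c}$ otherwise.
\item If $z<\rho\le z'$, recommend $\tilde m$ and record the sample.
\item If $\rho>z'$, recommend $m_0$.
\end{itemize}
In the second case all tests get measured, so there is now an estimate whenever $\rho\le z'$. Repeat until the threshold is $1$.

Consider incentives. Every estimate rests on one measurement per test, and the numbers $\rho$ of the extensions determine which measurements these are. Conditioned on those numbers, the state has distribution $\prior$ and any estimate in use is wrong with probability at most $\xi$. So all standard blocks are $\delta$-BIC by Lemma~\ref{lem:robust}. For a round that raises the threshold, condition on $\rho\le z'$ and suppose first that the estimate is correct. The posterior for $\tilde m$ then mixes $\tilde y$ with weight at most $2/(p\ell)\le\eps$ on the prior, and each of the menus $\tilde m$ and $m_c$ has probability at least $p/4$. So Lemma~\ref{lem:robust} applies here too. On $\rho>z'$ the menu $m_0$ is best.

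The threshold starts at $\eps pq^\tau$ or more. It reaches $1$ after $O(\ell\ln(1/(\eps pq^\tau)))$ steps of $O(nk)$ rounds each. So all extensions together take at most $\poly\cdot\tau$ rounds. The final plan is not incomplete, and therefore has value $V\ge\OPT_\tau=\OPT$ by Lemma~\ref{lem:plan}(c). Now run Phases 2--4 and apply Lemma~\ref{lem:finish}.
\end{proof}

\appendix
\section{Standard Inequalities}\label{app}

\xhdr{Concentration.}
By Hoeffding's inequality, the average $\bar X$ of $k$ independent variables in $[-1,1]$ satisfies
\begin{equation}\label{eq:H}
\Pr\big[\,|\bar X-\E\bar X|\ge w/2\,\big]\le2e^{-kw^2/8}.
\end{equation}

\xhdr{KL-divergence.}
For distributions $D,D'$ on a finite set, $\KL(D\|D')\le\sum_o(D(o)-D'(o))^2/D'(o)$. For any event $F$, the Bretagnolle--Huber inequality \cite[Theorem~14.2]{LS} states that
\begin{equation}\label{eq:BH}
D(F)+D'(F^c)\ge\tfrac12e^{-\KL(D\|D')}.
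\end{equation}
For any policy, the divergence between the distributions of the history in states $\omega$ and $\omega'$ equals $\sum_i\E[\KL(D_{m_i}(\cdot\mid\omega)\|D_{m_i}(\cdot\mid\omega'))\mid\omega_0=\omega]$; see \cite[Lemma~15.1]{LS}.

\xhdr{Cliques.}
By the Motzkin--Straus theorem \cite{MS}, if a graph has no $k$-clique and $x\ge0$, then
\begin{equation}\label{eq:MS}
\sum_{(v,v')\text{ adjacent}}x_vx_{v'}\le\Big(1-\frac1{k-1}\Big)\Big(\sum_vx_v\Big)^2,
\end{equation}
where the sum on the left is over ordered pairs.

\end{document}
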